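\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\tr}{tr}
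\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\stmod}{\underline{mod}}

\begin{document}

\title{Skew group algebras of Jacobian algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a quiver with potential whose Jacobian algebra $\Lambda$ is finite dimensional. The skew group algebra $\Lambda G$ is known to be Morita equivalent to a Jacobian algebra when $|G|$ is invertible in the base field. We replace this hypothesis by a necessary and sufficient condition. The algebra $\Lambda G$ is Morita equivalent to the Jacobian algebra of a hyperpotential if and only if, for every vertex $i$, the stabiliser $G_i$ has cohomological period dividing $4$ and the radical of $\Lambda e_i$ is a projective $G_i$-module. When this holds we construct the quiver and the hyperpotential. When it fails, the singularity category of $\Lambda G$ is not $3$-Calabi--Yau, so $\Lambda G$ is not even $2$-Calabi--Yau tilted.
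\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines when a finite group of symmetries of a quiver with potential (QP) gives a skew group algebra which is again Jacobian. We work with finite-dimensional Jacobian algebras over a field $k$ of arbitrary characteristic $p\geq0$.

Let $G$ be a finite group acting on a QP $(Q,W)$, and let $\Lambda=\cP(Q,W)$. If $|G|$ is invertible in $k$, then $\Lambda G$ is well understood. Its quiver $Q_G$ was described by Reiten and Riedtmann \cite{RR85} for cyclic groups and by Demonet \cite{Dem10} in general. A potential on $Q_G$ whose Jacobian algebra is Morita equivalent to $\Lambda G$ was found by Amiot and Plamondon \cite{AP21} for $|G|=2$, and by Giovannini and Pasquali \cite{GP19} for cyclic groups, under restrictions on the orbits and on the cycles of $W$. Le Meur proved that such a potential exists for every finite group of invertible order \cite{LM20} and showed how to compute it \cite{LM18}. Closed formulas for abelian groups are given in \cite{GPP19}, and free actions are studied in \cite{PS19}.

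The hypothesis which remains is the one on the characteristic. If $p$ divides the order of the stabiliser $G_i$ of a vertex, then $kG_i$ contributes its own arrows and relations to $\Lambda G$, and the methods of these papers do not apply. Two special cases have been studied. Ladkani \cite{Lad16} determined the blocks of group algebras which are $2$-Calabi--Yau tilted, using Erdmann's lists of algebras of quaternion type. This concerns the case $\Lambda=k$. Chen and Wang \cite{CW21} related skew group algebras of acyclic quivers by cyclic $p$-groups to the algebras of Geiss, Leclerc and Schr\"oer.

In positive characteristic it is natural to allow the \emph{hyperpotentials} of \cite{Lad14}. These are related to potentials as closed $1$-forms are to exact ones, and the two notions agree if $p=0$. They are needed already for free actions (Example~\ref{ex:triangles}). Our main result is the following.

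\begin{thm*}[Theorem~\ref{thm:main}]
Let $\Lambda$ be the Jacobian algebra of a potential or hyperpotential on $Q$, and assume that it is finite dimensional. Let $G$ be a finite group which permutes the vertices, preserves the span of the arrows and fixes the (hyper)potential, and let $k$ be a splitting field for the stabilisers $G_i$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda G$ is Morita equivalent to the Jacobian algebra of a hyperpotential.
\item $\Lambda G$ is Morita equivalent to a $2$-Calabi--Yau tilted algebra.
\item The singularity category of $\Lambda G$ is $3$-Calabi--Yau.
\item For every vertex $i$ we have $\Omega^4k\cong k$ in $\stmod kG_i$, and $\rad\Lambda e_i$ is a projective $kG_i$-module.
\end{enumerate}
\end{thm*}

Condition (d) holds trivially if $|G|$ is invertible, and our construction then gives back the known potential up to a scalar. The first half of (d) is an elementary condition on the Sylow $p$-subgroups (Remark~\ref{rmk:swan}), which every cyclic group satisfies. In many cases one gets an ordinary potential:

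\begin{thm*}[Theorem~\ref{thm:potential}]
In the situation above, let $k$ be algebraically closed and let $\Lambda=\cP(Q,W)$, where $W$ is represented by a $G$-invariant linear combination of cycles. If $p=2$, assume that no $G_i$ has generalised quaternion Sylow $2$-subgroups. Then $\Lambda G$ is Morita equivalent to the Jacobian algebra of a potential if and only if \textup{(d)} holds.
\end{thm*}

Outside these hypotheses we do not decide when the hyperpotential can be replaced by a potential.

For connected self-injective $\Lambda\neq k$, condition (d) says exactly that no element of order $p$ fixes a vertex (Corollary~\ref{cor:selfinj}). For instance, the guiding example of \cite{GP19} is the $3$-preprojective algebra of type ${\rm A}_4$ with its rotation of order $3$. In characteristic $3$ its skew group algebra is not Jacobian, although the arrows are permuted freely.

To prove that (d) is sufficient, we first obtain a hyperpotential for $kG_i$ by transporting one from a Sylow subgroup. We add to it a term coming from $W$, and the projectivity of the radical makes the resulting obstruction in Hochschild homology vanish. To prove that (d) is necessary, we compare the Calabi--Yau structures on the singularity categories of $\Lambda$ and $\Lambda G$. Their ratio splits the singularity category of $\Lambda G$ into two factors, and (d) can be read off from this splitting.

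The article is organised as follows. Section~\ref{sec:prelim} collects definitions and the results we quote. In Section~\ref{sec:setup} we construct the quiver $Q_G$ and the hyperpotential $\omega_G$, and state the main result, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:potentials} deals with ordinary potentials. Section~\ref{sec:further} treats special classes of algebras, and extends the theorem to actions which do not preserve the span of the arrows. Section~\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $D=\Hom_k(-,k)$. Modules over finite-dimensional algebras are finitely generated left modules unless the context requires otherwise. The shift in a stable module category is $[1]=\Omega^{-1}$. Quivers are finite, and need not be connected. Paths are composed from right to left.

\subsection{Potentials and hyperpotentials}\label{ssec:hyper}
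Let $Q$ be a quiver and $F=\widehat{kQ}$. We denote by $\m$ the ideal generated by the arrows, by $S$ the span of the trivial paths $e_i$, and by $V$ the span of the arrows. Let $V^n_\cyc$ be the span of the cycles of length $n$, and let $\tau$ be the rotation $a_1a_2\cdots a_n\mapsto a_2\cdots a_na_1$. Every $y\in\m$ can be written uniquely as $y=\sum_{a\in Q_1}a\,d_ay$, with $d_ay$ ending at the start of $a$.

\begin{defin}[\cite{Lad14}]
A \emph{hyperpotential} is a $\tau$-invariant element $\omega=\sum_{n\geq3}\omega^{(n)}$ of $\prod_{n\geq 3}V^n_\cyc$. Invariance is equivalent to $\sum_a[a,d_a\omega]=0$. The \emph{Jacobian algebra} $\cP(Q,\omega)$ is the quotient of $F$ by the closed ideal generated by the $d_a\omega$.
\end{defin}

Let $\sigma$ act on $V^n_\cyc$ as $1+\tau+\dots+\tau^{n-1}$. If $W$ is a potential \cite{DWZ08} with terms of length at least $3$, then $\sigma W$ is a hyperpotential, and $d_a\sigma W$ is the cyclic derivative $\partial_aW$. Thus $\cP(Q,W)=\cP(Q,\sigma W)$.

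For $y\in e_iFe_j$ and $y'\in e_jFe_i$, define $\Delta_a(y,y')$ by continuous linear extension of
\[
\Delta_a(a_1\cdots a_n,y')=\sum_{r\,:\,a_r=a}a_{r+1}\cdots a_n\,y'\,a_1\cdots a_{r-1}.
\]
One checks on paths that (cf.\ \cite[\S2.2]{Lad14})
\begin{equation}\label{eq:Delta}
\sum_a[a,\Delta_a(y,y')]=[y,y'],\qquad \partial_a(yy')=\Delta_a(y,y')+\Delta_a(y',y).
\end{equation}

Let $I\subseteq\m^2$ be a closed ideal of finite codimension, and put $I^+=\m I+I\m$. Both $I$ and $I^+$ contain a power of $\m$. By Nakayama's lemma, a family of elements of $\bigcup_{i,j} e_jIe_i$ generates $I$ as a closed ideal if and only if it spans $I/I^+$.

\subsection{Skew group algebras}
Let $G$ act on an algebra $\Lambda$. The algebra $\Lambda G$ is $\Lambda\otimes_kkG$ with the product $(\lambda g)(\mu h)=\lambda g(\mu)\,gh$. A $\Lambda$-bimodule $Z$ is \emph{equivariant} if it has a linear $G$-action with $g(\lambda z\mu)=g(\lambda)g(z)g(\mu)$. Then $ZG=Z\otimes_kkG$ is a $\Lambda G$-bimodule, and $ZG\otimes_{\Lambda G}Y$ is $Z\otimes_\Lambda Y$ with the diagonal action of $G$. If $\Lambda$ is finite dimensional, then $D(\Lambda G)\cong(D\Lambda)G$ as bimodules.

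\subsection{Singularity categories}\label{ssec:sing}
The \emph{singularity category} of a finite-dimensional algebra $A$ is $D^b(A)/\per A$. It is \emph{$3$-Calabi--Yau} if it is Hom-finite and $\Hom(X,Y)\cong D\Hom(Y,X[3])$ naturally in $X$ and $Y$. An algebra is \emph{$2$-Calabi--Yau tilted} if it is the endomorphism algebra of a cluster tilting object in a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item A finite-dimensional Jacobian algebra of a hyperpotential is $2$-Calabi--Yau tilted \textup{(\cite{Ami09}, \cite[\S1.1]{Lad14})}.
\item The singularity category of a $2$-Calabi--Yau tilted algebra is $3$-Calabi--Yau \textup{\cite[Theorem~3.3]{KR07}}.
\end{enumerate}
\end{thm}

Suppose that $A$ is Gorenstein of dimension at most $1$, that is, $DA$ has projective dimension at most $1$ on both sides. We will use the following facts, see \cite{Buc21} and \cite[Chapter~6]{Kra22}. The Cohen--Macaulay (CM) modules are the submodules of projective modules, and those of finite projective dimension are projective. The singularity category is equivalent to the stable category of CM modules, so it is Hom-finite and Krull--Schmidt. The functor $\nu=DA\otimes^{\mathbf L}_A-$ induces an autoequivalence of it, and $\nu[-1]$ is a Serre functor.

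\subsection{Group cohomology}\label{ssec:groups}
Let $H$ be a finite group of order divisible by $p$. By Tate duality, $\hat H^{-1}(H,k)\cong k$ and the cup product $\hat H^n(H,E)\times\hat H^{-1-n}(H,DE)\to k$ is a perfect pairing. If $\Omega^4k\cong k$, it follows that $H^3(H,k)$ is one-dimensional and that
\begin{equation}\label{eq:tate}
H^2(H,E)\times H^1(H,DE)\longrightarrow H^3(H,k)
\end{equation}
is perfect. In this case the Sylow $p$-subgroups of $H$ are cyclic or generalised quaternion \cite[VI.9]{Bro82}. We also need Chouinard's theorem \cite{Cho76}: a $kH$-module is projective if its restriction to every elementary abelian $p$-subgroup is projective.

\section{Setup and result}\label{sec:setup}

Let $\omega$ be a hyperpotential on $Q$ such that $\Lambda=\cP(Q,\omega)=F/I$ is finite dimensional.

\subsection{Assumptions}
Let $G$ be a finite group acting on $F$ by continuous automorphisms. We assume the following.
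\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The group $G$ permutes the idempotents $e_i$ and preserves $V$.
\item\label{A2} The group $G$ fixes $\omega$.
\item\label{A3} The field $k$ is a splitting field for the stabiliser $G_i$ of every vertex $i$.
\end{enumerate}
If $G$ fixes a potential $W$ up to rotation of cycles, then $\omega=\sigma W$ satisfies \ref{A2}. By \ref{A1} and \ref{A2} the ideal $I$ is stable, so $G$ acts on $\Lambda$.

\begin{nota}
We put $J=\rad\Lambda$, $A=\Lambda G$, $B=SG$ and $G_{ij}=G_i\cap G_j$.
\end{nota}

The algebra $B$ is both a subalgebra and a quotient of $A$. Since $A=\Lambda\otimes_SB=B\otimes_S\Lambda$, the algebra $A$ is projective over $B$ on both sides. Moreover $B$ is a product of matrix algebras over the $kG_j=e_jBe_j$, one for each orbit of vertices. So $B$ is self-injective, and a $B$-module $Y$ is projective if and only if each $e_jY$ is projective over $kG_j$.

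We call a finite-dimensional equivariant $S$-bimodule $Z$ \emph{$G$-projective} if each $e_jZe_i$ is a projective $kG_{ij}$-module. The $kG_i$-module $Ze_i$ is a direct sum of modules induced from the $e_jZe_i$. Hence $Z$ is $G$-projective if and only if each $Ze_i$ is projective over $kG_i$. The two conditions in our theorem are:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For every vertex $i$ we have $\Omega^4k\cong k$ in $\stmod kG_i$.
\item\label{C2} The bimodule $J$ is $G$-projective.
\end{enumerate}

\begin{rmk}\label{rmk:swan}
Condition \ref{C1} is empty at a vertex where $|G_i|$ is invertible. Otherwise let $P$ be a Sylow $p$-subgroup of $G_i$. By \cite{Swa60}, for $p=2$ the condition says that $P$ is cyclic or generalised quaternion. For odd $p$ it says that $P$ is cyclic and $|N_{G_i}(P):C_{G_i}(P)|\leq2$.
\end{rmk}

\begin{lemma}\label{lem:norm}
Let $Z$ be $G$-projective.
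\begin{enumerate}
\item The $B$-bimodule $ZG$ is projective.
\item For every equivariant $S$-bimodule $E$, the $kG$-module $Z\otimes_{S^e}E$ is projective. Hence the norm $\sum_{g\in G}g$ maps its coinvariants bijectively onto its invariants.
\item For every $B$-bimodule $E$, with $G$ acting by conjugation, the norm induces a natural isomorphism $ZG\otimes_{B^e}E\cong(Z\otimes_{S^e}E)^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(i,j)$ run over representatives of the orbits on $Q_0\times Q_0$. The functor
\[
\Hom_{B^e}(ZG,E)=\Hom_{S^e}(Z,E)^G=\prod_{(i,j)}\Hom_{kG_{ij}}(e_jZe_i,e_jEe_i)
\]
is exact in $E$, which gives (1). The module $Z\otimes_{S^e}E$ is the sum of the modules induced from the projective $kG_{ij}$-modules $e_jZe_i\otimes_ke_iEe_j$, which gives (2). Finally $ZG\otimes_{B^e}E=(Z\otimes_{S^e}E)_G$, so (3) follows from (2).
\end{proof}

\subsection{The quiver of $\Lambda G$}\label{ssec:quiver}
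In this subsection and the next we assume \ref{C1} and \ref{C2}. We have $J=V\oplus J^2$ as equivariant $S$-bimodules, so $V$ and $J^2$ are $G$-projective.

Choose an idempotent $\eta\in B$ such that $C=\eta B\eta$ is basic and $B\eta B=B$. Then $\eta A\eta$ is Morita equivalent to $A$. By \ref{A3} we can write $C=F'/I'$, where $F'=\widehat{kQ'}$ and $I'\subseteq\m'^2$. Here $Q'$ is the disjoint union of the quivers of the $kG_i$, one for each orbit of vertices. We use $S'$ and $\m'$ for $Q'$ as we use $S$ and $\m$ for $Q$.

Put $M=VG$ and $M_0=\eta M\eta$. By Lemma~\ref{lem:norm} the $C$-bimodule $M_0$ is projective, so
\[
M_0\cong C\otimes_{S'}V_0\otimes_{S'}C
\]
for an $S'$-bimodule $V_0$.

\begin{nota}
The quiver $Q_G$ is obtained from $Q'$ by adding a basis of each $e_{u'}V_0e_u$ as arrows from $u$ to $u'$. We call these the \emph{new} arrows, and put $F_G=\widehat{kQ_G}$.
\end{nota}

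Thus the vertices of $Q_G$ are the simple $B$-modules, and there are $\dim\Hom_B(V\otimes_SU,U')$ new arrows from $U$ to $U'$. Since $FG=\prod_nM^{\otimes_Bn}$, we have $\eta(FG)\eta=\prod_nM_0^{\otimes_Cn}$. This is the quotient of $F_G$ by the closed ideal generated by $I'$. We denote by $\pi\colon F_G\to\eta A\eta$ the resulting surjection and by $I_G$ its kernel.

\subsection{Cycles in $Q_G$ and the hyperpotential $\omega_G$}\label{ssec:omegaG}
The hyperpotential $\omega_G$ has three terms. The first is a hyperpotential $\omega'$ on $Q'$ such that the $d_\alpha\omega'$ generate $I'$ as a closed ideal. It is constructed from \ref{C1} in Proposition~\ref{prop:group}.

The second term plays the role of $\omega/|G|$. By Lemma~\ref{lem:norm}(2), applied to $V^n_\cyc=V\otimes_{S^e}V^{\otimes_S(n-1)}$, there is $w_n\in V^n_\cyc$ with $\sum_gg(w_n)=\omega^{(n)}$, and its class in the coinvariants is unique. Let $\bar\omega^{(n)}$ be the class of $w_n$ in
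\begin{equation}\label{eq:cyclic}
M^{\otimes_Bn}\otimes_{B^e}B\;\cong\;M_0^{\otimes_Cn}\otimes_{C^e}C.
\end{equation}
This Morita isomorphism is induced by the inclusion $M_0\subseteq M$, so it commutes with cyclic permutation of the factors. As $\tau w_n$ is another possible choice of $w_n$, the class $\bar\omega^{(n)}$ is invariant under cyclic permutation.

Fix a basis of $C$ consisting of paths of $Q'$. Call a cycle of $Q_G$ \emph{standard} if it has the form $v_1b_1\cdots v_nb_n$, where the $v_r$ are new arrows and the $b_r$ belong to this basis. The standard cycles with $n$ new arrows form a basis of \eqref{eq:cyclic}, and cyclic permutation rotates the blocks $v_rb_r$. So we can write $\bar\omega=\sum_n\bar\omega^{(n)}=\sum_c a(c)c$, summing over standard cycles, with $a(c)=a(c')$ whenever $c'$ is a rotation of $c$.

\begin{nota}
We let $\tilde\omega\in F_G$ be the element in which every rotation of a standard cycle $c$ has coefficient $a(c)$, and all other paths have coefficient $0$.
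\end{nota}

Then $\tilde\omega$ is a hyperpotential, and each of its cycles contains at least three new arrows.

\begin{lemma}\label{lem:generators}
As a closed ideal, $I_G$ is generated by $I'$ and the elements $d_v\tilde\omega$ for $v$ a new arrow.
\end{lemma}

\begin{proof}
The closed ideals of $\eta(FG)\eta$ are the $\eta\mathfrak b\eta$, for $\mathfrak b$ a closed ideal of $FG$. Consider the image of $\bar\omega$ in
\[
M\otimes_{B^e}(FG/\mathfrak b)\cong M_0\otimes_{C^e}\eta(FG/\mathfrak b)\eta=V_0\otimes_{S'^e}\eta(FG/\mathfrak b)\eta .
\]
On the left, the isomorphism of Lemma~\ref{lem:norm}(3) sends it to $\sum_aa\otimes d_a\omega$. So it vanishes if and only if $\mathfrak b\supseteq IG$. On the right it is $\sum_vv\otimes d_v\tilde\omega$, because a rotation of a standard cycle whose leftmost arrow is new is again standard. So it vanishes if and only if $\eta\mathfrak b\eta$ contains the images of all $d_v\tilde\omega$. These images therefore generate $\eta(IG)\eta$ as a closed ideal.
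\end{proof}

For an arrow $\alpha$ of $Q'$, the element $x_\alpha=\pi(d_\alpha\tilde\omega)$ need not be zero, and the third term corrects this. The $x_\alpha$ lie in $J_2=\eta(J^2G)\eta$. Since $\tilde\omega$ is a hyperpotential and $\pi(d_v\tilde\omega)=0$ for new arrows $v$, we have $\sum_\alpha[\alpha,x_\alpha]=0$.

Choose a finite set $\mathcal R$ of relations generating $I'$. Tensor the beginning of the usual bimodule resolution of $C$ with $J_2$ over $C^e$. This gives
\[
k\mathcal R\otimes_{S'^e}J_2\longrightarrow kQ'_1\otimes_{S'^e}J_2\longrightarrow S'\otimes_{S'^e}J_2,
\]
with maps $(y_r)\mapsto(\sum_r\Delta_\alpha(r,y_r))_\alpha$ and $(x_\alpha)\mapsto\sum_\alpha[x_\alpha,\alpha]$. The sequence is exact, since $J_2$ is a projective $C$-bimodule by Lemma~\ref{lem:norm}(1). Hence the linear system
\begin{equation}\label{eq:correction}
x_\alpha=\sum_{r\in\mathcal R}\Delta_\alpha(r,y_r)\qquad(\alpha\in Q'_1)
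\end{equation}
has a solution with $y_r\in J_2$. Lift each $y_r$ to a combination $\tilde y_r\in F_G$ of paths which go from the end of $r$ to its start and contain at least two new arrows.

\begin{nota}
We define the hyperpotential
\[
\omega_G=\omega'+\tilde\omega-\sigma\Big(\sum_{r\in\mathcal R}r\tilde y_r\Big).
\]
\end{nota}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\Lambda=\cP(Q,\omega)$ be finite dimensional, and let $G$ be a finite group satisfying \ref{A1}--\ref{A3}. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda G$ is Morita equivalent to the Jacobian algebra of a hyperpotential.
\item $\Lambda G$ is Morita equivalent to a $2$-Calabi--Yau tilted algebra.
\item The singularity category of $\Lambda G$ is $3$-Calabi--Yau.
\item Conditions \ref{C1} and \ref{C2} hold.
\end{enumerate}
In this case $\cP(Q_G,\omega_G)\cong\eta(\Lambda G)\eta$.
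\end{thm}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are Theorem~\ref{thm:known}. In \S\ref{ssec:group} and \S\ref{ssec:iso} we prove that (d) implies the last statement, and hence (a). In \S\ref{ssec:complex} and \S\ref{ssec:necessity} we prove (c)$\Rightarrow$(d).

\begin{rmk}
If every $|G_i|$ is invertible, then $Q'$ has no arrows and $\omega_G=\tilde\omega$. If $|G|$ itself is invertible and $\omega=\sigma W$, we can take $w_n=\omega^{(n)}/|G|$. Then $\omega_G=\sigma W_G$, where $W_G$ is the image of $W/|G|$ under \eqref{eq:cyclic}. Up to the scalar, this is the potential of \cite{LM20}.
\end{rmk}

\section{Proof of main result}\label{sec:proof}

\subsection{Group algebras of the stabilisers}\label{ssec:group}
The next result should be compared with Ladkani's treatment of blocks in \cite{Lad16}. Our proof does not use any classification of blocks. The idea of reading the relations of a $3$-manifold group as derivatives of a potential goes back to \cite{Gin06} and \cite{Dav12}.

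\begin{prop}\label{prop:group}
Let $H$ be a finite group with splitting field $k$, such that $\Omega^4k\cong k$ in $\stmod kH$. Let $F'/I'$ be the basic algebra of $kH$, with $F'=\widehat{kQ'}$ and $I'\subseteq\m'^2$. Then there is a hyperpotential $\omega'$ on $Q'$ such that the $d_\alpha\omega'$ generate $I'$ as a closed ideal.
\end{prop}

\begin{proof}
We may assume that $p$ divides $|H|$. Let $P$ be a Sylow $p$-subgroup.

\emph{Step 1: the Sylow subgroup.} Write $P=\Gamma/N$, with $\Gamma$ free on a minimal generating set $\mathcal X$ of $P$. We define $r_x\in k\Gamma$ and $n_x\in N$ for $x\in\mathcal X$, and a central element $z\in P$. If $P=\langle b\rangle$ is cyclic of order $q$, put
\[
r_b=b^{q-1}-b^{-1},\qquad n_b=b^q,\qquad z=1.
\]
If $P$ is generalised quaternion of order $4m$, then $P=\langle b,c\mid cbc=b,\ bcb=c^{m-1}\rangle$. Let $z=b^2=c^m$ be its unique involution, and put
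\[
r_b=cbc-b,\quad r_c=bcb-c^{m-1},\qquad n_b=(cb)^2b^{-2},\quad n_c=(bc)^2c^{-m}.
\]
In both cases the $n_x$ generate $N$ as a normal subgroup, and in $k\Gamma$ we have
\begin{equation}\label{eq:rx}
\sum_x[x,r_x]=0,\qquad r_x=(n_x-1)z_xx^{-1},
\end{equation}
where $z_x\in\Gamma$ is a lift of $z$.

Let $R=N^{\mathrm{ab}}\otimes_\Z k$, with $P$ acting by conjugation. In $R$ we have
\begin{equation}\label{eq:identity}
\sum_x(x-1)\cdot n_x=0.
\end{equation}
This is clear in the cyclic case. In the quaternion case the two summands are the classes of $(bc)^2(cb)^{-2}$ and of its inverse.

The standard exact sequence $0\to R\to(kP)^{\mathcal X}\to kP\to k\to0$ gives $H^2(P,E)=\underline{\Hom}_{kP}(R,E)$ for every $kP$-module $E$, and $H^3(P,k)=H^1(P,DR)$. By \eqref{eq:identity}, the linear form $\zeta\mapsto\sum_x\langle n_x,\zeta(x^{-1})\rangle$ on $1$-cocycles with values in $DR$ vanishes on coboundaries. So it defines a linear form $\xi$ on $H^3(P,k)$. For a homomorphism $\psi\colon R\to E$ and a $1$-cocycle $\zeta\colon P\to DE$ we get
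\begin{equation}\label{eq:cup}
\sum_x\langle\psi(n_x),\zeta(x^{-1})\rangle=\pm\,\xi(\psi\cup\zeta).
\end{equation}
The form $\xi$ is nonzero. Indeed, take $E=k$ and any nonzero $\psi$, which exists since $P$ is a $p$-group. Then some $\psi(n_x)$ is nonzero, and the values of $\zeta\in\Hom(P,k)$ on $\mathcal X$ can be chosen freely.

\emph{Step 2: definition of $\omega'$.} List the vertices of $Q'$ as $u_1,u_2,\dots$, repeating each as many times as the dimension of the corresponding simple $kH$-module. For an $S'$-bimodule $Z$, let $\Mat(Z)$ be the space of matrices whose $(s,t)$ entry lies in $e_{u_s}Ze_{u_t}$. Then $kH\cong\Mat(F')/\Mat(I')$. Units lift along this quotient, so $k\Gamma\to kP\subseteq kH$ lifts to an algebra homomorphism $\varphi\colon k\Gamma\to\Mat(F')$. Note that $\varphi(r_x)\in\Mat(I')$. Define $\omega'$ by
\[
d_\alpha\omega'=\sum_x\sum_{s,t}\Delta_\alpha\big(\varphi(x)_{st},\varphi(r_x)_{ts}\big)\in I'.
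\]
By \eqref{eq:Delta}, the element $\sum_\alpha[\alpha,d_\alpha\omega']$ is the sum of the diagonal entries of $\varphi(\sum_x[x,r_x])=0$. So $\omega'$ is a hyperpotential.

\emph{Step 3: the derivatives generate.} Suppose they do not. Then there are vertices $u,u'$ and a nonzero linear form $f$ on $I'/I'^+$, supported on $e_{u'}(I'/I'^+)e_u$, which vanishes on all $d_\alpha\omega'$. Let $X$ and $Y$ be the simple $kH$-modules at $u$ and $u'$, and put $E=\Hom_k(X,Y)$. Applying $f$ to each entry gives a surjective bimodule map $f\colon\Mat(I')\to E$.

The algebra $\Mat(F')/\ker f$ is a square zero extension of $kH$ by $E$. It does not split, because $E$ lies in the square of its radical. The preimage of $H$ in its unit group is therefore a non-split group extension, since a splitting would extend linearly to $kH$. Let $0\neq\beta\in H^2(H,E)$ be its class. The restriction of $\beta$ to $P$ is represented, up to sign, by the map $\psi\colon R\to E$ with $\psi(n)=f(\varphi(n)-1)$.

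Let $\delta$ be a continuous linear form on $F'$ which vanishes on all paths other than the arrows from $u'$ to $u$. Applied to each entry, it induces a derivation $\delta\colon kH\to\Hom_k(Y,X)=DE$. This gives a $1$-cocycle $\zeta(h)=\delta(h)h^{-1}$, and every class in $H^1(H,DE)=\Ext^1_{kH}(Y,X)$ arises in this way. Since $f$ vanishes on $I'^+$, we have $\sum_\alpha f(\Delta_\alpha(y,y'))\delta(\alpha)=f(y')\delta(y)$ for $y'\in I'$. Using \eqref{eq:rx} we obtain
\[
0=\sum_\alpha f(d_\alpha\omega')\delta(\alpha)=\sum_x\tr\big(f(\varphi(r_x))\,\delta(x)\big)=\sum_x\tr\big(\psi(n_x)\,z\,x^{-1}\delta(x)\big).
\]
Now $x^{-1}\delta(x)=-\zeta(x^{-1})$. As $\xi\neq0$ and $H^3(P,k)$ is one-dimensional, \eqref{eq:cup} gives
\[
z_*(\res\beta)\cup\res\zeta=0,
\]
where $z_*$ is induced by the $kP$-endomorphism $y\mapsto y\circ z$ of $E$.

The central element $t=\sum_{hP\in H/P}hzh^{-1}$ of $kH$ acts on $X$ by a scalar $\lambda$. By the projection formula,
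\[
0=\cores\big(z_*(\res\beta)\cup\res\zeta\big)=\lambda\,\beta\cup\zeta .
\]
This holds for all $\zeta$, and the pairing \eqref{eq:tate} is perfect. Hence $\lambda=0$.

If $P$ is cyclic, then $\lambda=|H:P|\neq0$, a contradiction. If $P$ is generalised quaternion, then $p=2$ and $t$ is the sum of the conjugates of $z$. Since $H$ has no Klein four subgroup, $z$ commutes with none of its other conjugates. So $t=z+t'+zt'z$ for some $t'\in kH$. As $t$ acts on $X$ by zero, the identity of $X$ equals $y+zyz^{-1}$, where $y$ is the action of $zt'$. By Higman's criterion $X$ is projective over $k\langle z\rangle$. Every nontrivial elementary abelian $2$-subgroup of $H$ is conjugate to $\langle z\rangle$, so $X$ is projective by Chouinard's theorem. Then $E$ is projective, which contradicts $\beta\neq0$.
\end{proof}

\subsection{Isomorphism of algebras}\label{ssec:iso}

\begin{prop}\label{prop:iso}
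If \ref{C1} and \ref{C2} hold, then $\pi$ induces an isomorphism $\cP(Q_G,\omega_G)\cong\eta A\eta$.
\end{prop}

\begin{proof}
We use $v$ for new arrows and $\alpha$ for arrows of $Q'$. By Lemma~\ref{lem:generators} and Proposition~\ref{prop:group}, the space $I_G/I_G^+$ is spanned by the $d_\alpha\omega'$ and the $d_v\tilde\omega$. We must show that the derivatives of $\omega_G$ lie in $I_G$ and span this space.

The paths in $\tilde y_r$ have length at least $2$, so $\Delta_\alpha(\tilde y_r,r)$ and $\Delta_v(\tilde y_r,r)$ lie in $I_G^+$. Also $\Delta_v(r,\tilde y_r)=0$. Hence by \eqref{eq:Delta} we have, modulo $I_G^+$,
\[
d_v\omega_G\equiv d_v\tilde\omega,\qquad d_\alpha\omega_G\equiv d_\alpha\omega'+h_\alpha,\qquad\text{where }h_\alpha=d_\alpha\tilde\omega-\sum_r\Delta_\alpha(r,\tilde y_r).
\]
By \eqref{eq:correction} we have $h_\alpha\in I_G$, so all the derivatives lie in $I_G$. It remains to see that $h_\alpha$ is congruent to a combination of the $d_v\tilde\omega$.

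Write $h_\alpha=h'+h''+h'''$, with $h'$ in the span of the derivatives of $\omega'$, $h''$ in the span of the $d_v\tilde\omega$, and $h'''\in I_G^+$. Consider the retraction $F_G\to F'$ which kills the new arrows. It kills $h_\alpha$ and $h''$, and fixes $h'$. By Lemma~\ref{lem:generators} it maps $I_G$ into $I'$, and so it maps $h'''$ into $I'^+$. Thus $h'\in I'^+\subseteq I_G^+$ and $h_\alpha\equiv h''$.
\end{proof}

\subsection{A complex of bimodules}\label{ssec:complex}
From now on we do not assume \ref{C1} or \ref{C2}. We use the complex $K$ of projective $\Lambda$-bimodules, familiar from \cite{Gin06} and \cite{HI11},
\[
\Lambda\otimes_S\Lambda\xrightarrow{\mu_3}\Lambda\otimes_SDV\otimes_S\Lambda\xrightarrow{\mu_2}\Lambda\otimes_SV\otimes_S\Lambda\xrightarrow{\mu_1}\Lambda\otimes_S\Lambda ,
\]
placed in homological degrees $3,2,1,0$. Let $(a^*)$ be the basis dual to the arrows, and let $\nabla\colon F\to K_1$ be the continuous $S$-linear derivation with $\nabla a=1\otimes a\otimes1$. The maps are
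\begin{gather*}
\mu_1(1\otimes a\otimes1)=a\otimes1-1\otimes a,\qquad\mu_2(1\otimes a^*\otimes1)=\nabla(d_a\omega),\\
\mu_3(1\otimes1)=\sum_a(a\otimes a^*\otimes1-1\otimes a^*\otimes a).
\end{gather*}
Applying $\nabla$ to $\sum_a[a,d_a\omega]=0$ shows that $\mu_2\mu_3=0$. The map $\nabla$ identifies $I/I^2$ with $\ker\mu_1$, and the $d_a\omega$ generate $I/I^2$. So $K_2\to K_1\to K_0\to\Lambda\to0$ is exact. By \ref{A1} and \ref{A2}, $K$ is a complex of equivariant bimodules. For $Y\in D^b(A)$ we therefore have a natural augmentation $\varepsilon_Y\colon K\otimes_\Lambda Y\to Y$ in $D^b(A)$.

\begin{nota}
We denote by $\cD$ the singularity category of $A$, and abbreviate $K\otimes_\Lambda Y$ to $KY$.
\end{nota}

\begin{lemma}\label{lem:triangle}
The algebras $\Lambda$ and $A$ are Gorenstein of dimension at most $1$. The functor $K$ induces a triangle functor on $\cD$, and there are triangles in $\cD$
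\[
X[3]\longrightarrow K\nu X\xrightarrow{\ \varepsilon\ }\nu X\xrightarrow{\ \theta_X\ }X[4]
\]
with $\theta_X$ natural in $X$.
\end{lemma}

\begin{proof}
Let $E$ be a $\Lambda$-bimodule. The spaces $K_n\otimes_{\Lambda^e}E$ and $\Hom_{\Lambda^e}(K_{3-n},E)$ are canonically identified, and the differentials agree up to sign. For the outer differentials this is immediate. For the middle one it holds because, for arrows $a,b$ and paths $y,y'$, the cycles $ayby'$ and $by'ay$ have the same coefficient in $\omega$.

Let $Y$ be a $\Lambda$-module and take $E=Y\otimes_k\Lambda=\Hom_k(D\Lambda,Y)$. We get
\[
H_n(K\otimes_\Lambda Y)\cong H^{3-n}\Hom_\Lambda(K\otimes_\Lambda D\Lambda,Y).
\]
For every module $Y$, the terms of degree at most $2$ in $K\otimes_\Lambda Y$ form the beginning of a projective resolution of $Y$. Hence
\[
H_3(K\otimes_\Lambda Y)\cong\Hom_\Lambda(D\Lambda,Y),\qquad H_2(K\otimes_\Lambda Y)\cong\Ext^1_\Lambda(D\Lambda,Y),
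\]
and $\Ext^2_\Lambda(D\Lambda,Y)$ embeds in $H_1(K\otimes_\Lambda Y)=0$. So $D\Lambda$ has projective dimension at most $1$. The same applies to the Jacobian algebra $\Lambda^{\mathrm{op}}$. Since $DA$ is induced from $D\Lambda$ on either side, the first claim follows.

Now take $Y=D\Lambda$. Then $H_2=0$, and $H_3=\End_\Lambda(D\Lambda)$ is the bimodule $\Lambda$, generated by the identity map, which is $G$-invariant. So we have an exact sequence of equivariant bimodules
\[
0\to\Lambda\to K_3\otimes_\Lambda D\Lambda\to\dots\to K_0\otimes_\Lambda D\Lambda\to D\Lambda\to0 .
\]
It gives a triangle $\Lambda[3]\to K\otimes_\Lambda D\Lambda\to D\Lambda\to\Lambda[4]$ in the derived category of equivariant bimodules. For $X\in D^b(A)$ we apply $-\otimes_\Lambda^{\mathbf L}X$ with the diagonal action, and use $D\Lambda\otimes^{\mathbf L}_\Lambda X=\nu X$. This gives the required triangles in $D^b(A)$. As $\nu$ restricts to an autoequivalence of $\per A$, they also show that $K$ preserves $\per A$, so everything descends to $\cD$.
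\end{proof}

\subsection{Necessity of the conditions}\label{ssec:necessity}
Define two thick subcategories of $\cD$ by
\[
\cD_1=\{Y\mid KY=0\text{ in }\cD\},\qquad\cD_0=\{Y\mid\Hom_\cD(Y,\cD_1)=0\}.
\]

\begin{lemma}\label{lem:split}
Suppose that $\cD$ is $3$-Calabi--Yau.
\begin{enumerate}
\item For every $Y\in\cD$ there is a triangle $Y[-1]\to KY\to Y\to Y$.
\item Every object of $\cD$ is the sum of an object of $\cD_0$ and an object of $\cD_1$, and $\Hom_\cD(\cD_1,\cD_0)=0$.
\item The objects of $\cD_0$ are perfect over $\Lambda$.
\item For every $B$-module $U$, the $A$-module $A\otimes_BU$ is CM and lies in $\cD_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniqueness of Serre functors there is a natural isomorphism $X[4]\cong\nu X$. Composing it with $\theta_X$ gives a natural endomorphism of $\nu X$. Since $\nu$ is an equivalence, we obtain a natural endomorphism $\gamma$ of the identity functor of $\cD$, together with triangles
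\[
Y[-1]\longrightarrow KY\xrightarrow{\ \varepsilon_Y\ }Y\xrightarrow{\ \gamma_Y\ }Y.
\]
This proves (1), and shows that $Y\in\cD_1$ if and only if $\gamma_Y$ is invertible.

On an indecomposable object, $\gamma$ is either invertible or nilpotent. By naturality there are no nonzero morphisms, in either direction, between an object on which $\gamma$ is nilpotent and one on which it is invertible. So $\cD_0$ consists of the objects on which $\gamma$ is nilpotent, and (2) follows.

The complex $KY$ is always perfect over $\Lambda$. Hence $\gamma_Y$ becomes invertible in the singularity category of $\Lambda$. If $\gamma_Y$ is nilpotent, then $Y$ must be zero in that category, which proves (3).

For (4), embed $U$ in a projective $B$-module. This embeds $Y=A\otimes_BU=\Lambda\otimes_SU$ in a projective $A$-module, so $Y$ is CM. The $A$-linear map $Y\to K_0\otimes_\Lambda Y=\Lambda\otimes_S\Lambda\otimes_SU$ given by $\lambda\otimes u\mapsto\lambda\otimes1\otimes u$ is a section of $\varepsilon_Y$. Hence $\gamma_Y=0$.
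\end{proof}

Let $\cD'\subseteq\cD$ be the full subcategory of objects which are perfect over $\Lambda$. The functor $B\otimes_A^{\mathbf L}-=S\otimes^{\mathbf L}_\Lambda-$ takes complexes which are perfect over $\Lambda$ to $D^b(B)$, and it takes $\per A$ to $\per B$. So for each vertex $j$ we have a triangle functor
\[
\Phi_j=e_jS\otimes^{\mathbf L}_\Lambda-\colon\ \cD'\longrightarrow D^b(kG_j)/\per kG_j=\stmod kG_j .
\]

\begin{prop}\label{prop:necessity}
If $\cD$ is $3$-Calabi--Yau, then \ref{C1} and \ref{C2} hold.
\end{prop}

\begin{proof}
Put $\ell_j=\dim\Lambda e_j$, which depends only on the orbit of $j$. Fix a vertex $i$ such that $p$ divides $|G_i|$, as there is nothing to prove at the other vertices. Let $U=\bigoplus_{l\in Gi}ke_l$, viewed as a module over $B$ and hence over $A$. There is an exact sequence of $A$-modules
\[
0\to L\to T\to U\to0,\qquad T=A\otimes_BU=\bigoplus_{l\in Gi}\Lambda e_l,\qquad L=\bigoplus_{l\in Gi}Je_l .
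\]

\emph{Step 1: splitting $U$.} By Lemma~\ref{lem:split}(4), $T$ is CM and lies in $\cD_0$. Its submodule $L$ is also CM. Sorting the indecomposable summands of $L$, we can write $L=L_0\oplus L_1$ as an $A$-module, with $L_0\in\cD_0$ and $L_1\in\cD_1$. The map $L_1\to T$ is zero in $\cD$, so in $\cD$ we have
\begin{equation}\label{eq:U}
U\cong U_0\oplus L_1[1],\qquad\text{where }U_0=T/L_0\in\cD_0 .
\end{equation}
In particular $KU\cong KU_0$. By Lemma~\ref{lem:split}(1) and (3) there is a triangle in $\cD'$
\begin{equation}\label{eq:KU}
U_0[-1]\to KU\to U_0\to U_0 .
\end{equation}

\emph{Step 2: condition \ref{C1} holds and $V$ is $G$-projective.} Over $\Lambda$, the module $L_0$ is CM and perfect, hence projective. Each indecomposable summand of it is a summand of some $Je_l$ with $l\in Gi$, and so has dimension less than $\ell_i$.

Let $j$ be a vertex with $\ell_j\geq\ell_i$. Then $\Lambda e_j$ is not a summand of $L_0$, so $\Phi_j(L_0)=0$ and $\Phi_j(U_0)\cong\Phi_j(T)=e_jU$. On the other hand, $KU$ is a complex of projective $\Lambda$-modules, and $S\otimes_\Lambda KU$ has zero differentials because $d_a\omega\in\m^2$. Applying $\Phi_j$ to \eqref{eq:KU} therefore gives a triangle in $\stmod kG_j$
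\[
e_jU[-1]\longrightarrow e_jU\oplus E_1[1]\oplus E_2[2]\oplus e_jU[3]\longrightarrow e_jU\longrightarrow e_jU,
\]
where
\[
E_1=\bigoplus_{l\in Gi}e_jVe_l,\qquad E_2=\bigoplus_{l\in Gi}D(e_lVe_j).
\]

If $j\notin Gi$, then $e_jU=0$, so $E_1$ and $E_2$ are projective. If $j\in Gi$, then $e_jU$ is the trivial module $k$, whose stable endomorphism ring is $k$. The last map of the triangle is not invertible, because the second term is nonzero. So this map is zero, and
\[
k\oplus E_1[1]\oplus E_2[2]\oplus k[3]\cong k\oplus k[-1].
\]
By the Krull--Schmidt theorem, $E_1$ and $E_2$ are again projective, and $k[3]\cong k[-1]$. Taking $j=i$ proves \ref{C1}.

Restricting $E_1$ and $E_2$ to $G_{ij}$, we see that both $e_jVe_i$ and $e_iVe_j$ are projective over $kG_{ij}$ whenever $\ell_j\geq\ell_i$. This conclusion is trivially true if $|G_i|$ is invertible. Any two vertices can be named $i$ and $j$ so that $\ell_j\geq\ell_i$, so $V$ is $G$-projective.

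\emph{Step 3: condition \ref{C2} holds.} By Step 2, the $B$-module $L/JL=V\otimes_SU$ is projective, and so is its summand $L_0/JL_0$. A $B$-linear section of $L_0\to L_0/JL_0$ induces a map $A\otimes_B(L_0/JL_0)\to L_0$. This is a map of projective $\Lambda$-modules which is bijective on tops, hence an isomorphism. Thus $L_0$ is a projective $A$-module, and $L\in\cD_1$.

By Lemma~\ref{lem:split}(4), the multiplication map $A\otimes_BL\to L$ is now zero in $\cD$. Both modules are CM, so it factors through a projective $A$-module. It also has the $B$-linear section $y\mapsto1\otimes y$. Since projective $A$-modules are projective over $B$, it follows that $L$ is a projective $B$-module. Therefore $e_jJe_i$ is projective over $kG_{ij}$ for every $j$, which proves \ref{C2}.
\end{proof}

Theorem~\ref{thm:known} and Propositions~\ref{prop:iso} and~\ref{prop:necessity} together prove Theorem~\ref{thm:main}.

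\section{Ordinary potentials}\label{sec:potentials}

Suppose that $\omega=\sigma W$ for a potential $W$ which $G$ fixes up to rotation of cycles. We say that $W$ is \emph{strictly invariant} if it has a $G$-invariant representative in $\prod_nV^n_\cyc$.

This holds if $|G|$ is invertible, by averaging. It holds if $p$ does not divide the length of any cycle in $W$, using the representative $\sum_n\omega^{(n)}/n$. It also holds if there is a cut in the sense of \cite{HI11} whose grading is preserved by $G$, using the sum of the elements $a\,\partial_aW$ over the arrows $a$ of the cut.

\begin{thm}\label{thm:potential}
In the setting of Theorem~\ref{thm:main}, let $k$ be algebraically closed and let $\omega=\sigma W$ with $W$ strictly invariant. If $p=2$, assume that no $G_i$ has generalised quaternion Sylow $2$-subgroups. Then $\Lambda G$ is Morita equivalent to the Jacobian algebra of a potential if and only if \ref{C1} and \ref{C2} hold.
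\end{thm}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:main}. Assume that they hold. It is enough to show that $\tilde\omega$ and a suitable choice of $\omega'$ lie in the image of $\sigma$.

Let $\sum_nW^{(n)}$ be an invariant representative of $W$. By Lemma~\ref{lem:norm}(2) we can write $W^{(n)}=\sum_gg(u_n)$ with $u_n\in V^n_\cyc$. So we may take $w_n=\sigma u_n$ in \S\ref{ssec:omegaG}. Expand the classes of the $u_n$ in \eqref{eq:cyclic} in standard cycles, and let $\tilde W$ be their sum. Then $\bar\omega$ is obtained from $\tilde W$ by summing over the rotations of the blocks, which means that $\tilde\omega=\sigma\tilde W$.

By \ref{C1} and our hypothesis, the Sylow $p$-subgroups of $G_i$ are cyclic. So each non-simple block of $kG_i$ is a Brauer tree algebra, with $e$ edges and exceptional multiplicity $m=(q-1)/e$, where $q>1$ is a power of $p$. Every $kG_i$-module $X$ satisfies $\Omega^4X\cong\Omega^4k\otimes_kX\cong X$ stably. If $e>1$, Green's walk around the tree \cite{Gre74} gives a module of period $2e$. Hence $e\leq2$ (cf.\ \cite{Lad16}), and there are three cases.
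\begin{itemize}
\item If $e=1$, the basic algebra is $k[x]/(x^q)$, with potential $x^{q+1}$.
\item If $e=2$, and either $m=1$ or the exceptional vertex is the middle one, it is the $2$-cycle $a,b$ modulo the paths of length $2m+1$. A potential is $(ab)^{m+1}$.
\item Otherwise it is the $2$-cycle $a,b$ with a loop $x$, modulo $x^m-ab$, $xa$ and $bx$. A potential is $\frac{1}{m+1}x^{m+1}-xab$.
\end{itemize}
In the last two cases we used that $m+1=(q+1)/2$ is invertible in $k$. So we can choose the presentation of $C$ and $\omega'$ with $\omega'$ in the image of $\sigma$.
\end{proof}

\section{Special cases and nonlinear actions}\label{sec:further}

We say for short that $\Lambda G$ is \emph{Jacobian} if the equivalent conditions of Theorem~\ref{thm:main} hold. The following corollaries are in the setting of that theorem, with $p>0$.

\subsection{Cyclic groups, acyclic quivers and self-injective algebras}

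\begin{cor}
Let $G$ be cyclic, with an element $g$ of order $p$. Then $\Lambda G$ is Jacobian if and only if, for every vertex $i$ fixed by $g$, all Jordan blocks of $g$ on $\rad\Lambda e_i$ have size $p$.
\end{cor}

\begin{proof}
Cyclic groups satisfy \ref{C1}, and by Chouinard's theorem projectivity is detected on $\langle g\rangle$.
\end{proof}

\begin{cor}
Let $G$ act on an acyclic quiver $Q$ by quiver automorphisms. Then $(kQ)G$ is Jacobian if and only if \ref{C1} holds and no element of order $p$ fixes an arrow.
\end{cor}

\begin{proof}
The module $Je_i$ is the permutation module on the nontrivial paths starting at $i$. It is projective if and only if no element of order $p$ fixes such a path.
\end{proof}

\begin{cor}\label{cor:selfinj}
Let $\Lambda\neq k$ be connected and self-injective. Then $\Lambda G$ is Jacobian if and only if no element of order $p$ fixes a vertex.
\end{cor}

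\begin{proof}
If no such element exists, then \ref{C1} and \ref{C2} are trivially true. Conversely, suppose that $\Lambda G$ is Jacobian and that $p$ divides $|G_i|$. We use the notation of the proof of Proposition~\ref{prop:necessity}. Since $L_0$ is projective, \eqref{eq:U} reads $U\cong T\oplus L[1]$ in $\cD$.

The algebra $A$ is self-injective, so $\cD=\stmod A$. The module $U$ is simple, and $T\neq0$ in $\cD$ because $\Phi_i(T)=k$. Hence $L$ is projective, and so injective. Being the radical of the $\Lambda$-module $T$, it must be zero. Thus the simple $\Lambda$-module at $i$ is projective and injective, which forces $\Lambda=k$.
\end{proof}

\subsection{Nonlinear actions}
If $|G|$ is invertible, any action which permutes the vertices preserves $V$ after a change of arrows. This fails in general, but the theorem extends to such actions.

Let $\Omega^1_F=F\widehat\otimes_SV\widehat\otimes_SF$ be the bimodule of continuous $S$-linear differentials. Identify $\omega$ with the form $\sum_ada\otimes d_a\omega$ in $\Omega^1_F\widehat\otimes_{F^e}F$. In this way every continuous automorphism which permutes the vertices acts on hyperpotentials (cf.\ \cite[\S2.2]{Lad14}). The ideal $I$ is the smallest closed ideal with $\omega\in\Omega_F^1\widehat\otimes_{F^e}I$, so it does not depend on the choice of arrows.

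\begin{prop}\label{prop:nonlinear}
Drop from \ref{A1} the requirement that $G$ preserve $V$. Then each of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{thm:main} holds if and only if \ref{C1} holds and both $J$ and $J/J^2$ are $G$-projective.
\end{prop}

\begin{proof}
If $J/J^2=\m/\m^2$ is $G$-projective, then $\m\to\m/\m^2$ splits as a map of equivariant $S$-bimodules. Choosing the arrows in the image of a splitting restores \ref{A1}. So the conditions imply (a) by Theorem~\ref{thm:main}.

It remains to deduce them from (c). The complex $K$ is still equivariant, because it can be described without reference to the arrows. Namely, $K_1=\Lambda\otimes_F\Omega^1_F\otimes_F\Lambda$, and $\mu_3\colon K_3\to K_2$ is, up to sign, the $\Lambda^e$-dual of $\mu_1$. The invariant class of $\omega$ in $K_1\otimes_{\Lambda^e}I/I^2$ is a map $K_2\to I/I^2$, and $\mu_2$ is its composite with $\nabla$. The arguments of \S\ref{ssec:complex} and \S\ref{ssec:necessity} use the action on $V$ only through $V=S\otimes_\Lambda K_1\otimes_\Lambda S=J/J^2$. So they apply unchanged, and Steps 2 and 3 of the proof of Proposition~\ref{prop:necessity} give the three conditions.
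\end{proof}

\section{Examples}\label{sec:ex}

In this section $k$ is algebraically closed.

\begin{ex}[Type A in characteristic $3$]\label{ex:triangles}
For $s\geq2$, let $Q^{(s)}$ be the triangular quiver with $s$ vertices on each side, and let $W$ be the sum of its small triangles, with signs given by their orientation. The algebra $\Lambda$ is self-injective, and $G=\Z/3\Z$ acts by rotation, see \cite[\S8.1]{GP19}. There is a fixed vertex exactly when $s\equiv1\pmod3$.

Let $p=3$. By Corollary~\ref{cor:selfinj}, $\Lambda G$ is Jacobian if and only if $s\not\equiv1\pmod3$. The arrows are permuted freely for every $s$, so \ref{C2} cannot be weakened to the $G$-projectivity of $V$.

For $s=2$, the algebra $\Lambda G$ is Morita equivalent to $k[x]/(x^2)$. This is the Jacobian algebra of the hyperpotential $x^3$, but in characteristic $3$ it does not come from a potential \cite{Lad14}. So strict invariance cannot be omitted from Theorem~\ref{thm:potential}.
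\end{ex}

\begin{ex}[Triangles around a fixed vertex]
Let $G$ be any finite group. Let $Q$ consist of oriented triangles $c_gb_ga_g$, for $g\in G$, glued at a single vertex $0$ where the $a_g$ end and the $b_g$ start. Take $W=\sum_gc_gb_ga_g$, and let $G$ permute the triangles. All paths of length $3$ vanish in $\Lambda$, and $\rad\Lambda e_0$ is the regular representation, with basis $(b_g)$. So \ref{C2} holds, and $\Lambda G$ is Jacobian if and only if $\Omega^4k\cong k$ in $\stmod kG$.

Thus every group allowed by \ref{C1} occurs as the stabiliser of a vertex lying on a cycle of $W$. For $G=\Z/p\Z$, the quiver $Q_G$ is a triangle with a loop $x$ at $0$, and a potential is $cba+x^{p+1}$.
\end{ex}

\begin{ex}[A nonlinear action]
Let $p=3$ and $F=k[[x]]$, and let $G$ be generated by the automorphism $g(x)=x/(1+x)$, of order $3$. The form $dx/x^2$ and the element $x\,g(x)\,g^2(x)=x^3/(1-x^2)$ are invariant. Hence so is the hyperpotential with $d_x\omega=x^4/(1-x^2)^2$.

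Here $\Lambda=k[x]/(x^4)$ and $(g-1)^2x=-x^3$, so $J$ is a free $kG$-module. However, $J/J^2$ is the trivial module. So the extra condition in Proposition~\ref{prop:nonlinear} does not follow from the other two.
\end{ex}

\begin{ex}[An infinite-dimensional algebra]
Let $p=2$, and let $G=\Z/2\Z$ act trivially on $\Lambda=k[[x]]$, the Jacobian algebra of a loop with zero potential. Then \ref{C2} fails. Nevertheless $\Lambda G=k[[x]][y]/(y^2)$ is the Jacobian algebra of the potential $xy^2$, whose derivatives are $y^2$ and $xy+yx$. So the implication (a)$\Rightarrow$(d) needs $\Lambda$ to be finite dimensional.
\end{ex}

\end{document}
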